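\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Torsion exceptional sheaves via minimal quotients]
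{Torsion exceptional sheaves on weak del Pezzo surfaces via minimal quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Jiang proved that, on a weak del Pezzo surface of Type A and degree at
least three, spherical twists along line bundles on chains of $(-2)$-curves
produce all torsion exceptional sheaves from line bundles on $(-1)$-curves.
We give a short proof in which the choice of a minimal quotient replaces their
classification of rigid sheaves. The proof works in every degree. If twists
along arbitrary spherical sheaves are allowed, it works on every weak del Pezzo
surface.
\end{abstract}
\subjclass[2020]{14F08, 14J26}
\keywords{exceptional sheaves, spherical twists, weak del Pezzo surfaces}
\maketitle

\section{Introduction}
\noindent All varieties in this note are complex. For a smooth projective
variety $X$, write $D(X)$ for its bounded derived category of coherent sheaves.
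Recall that $\EE\in D(X)$ is \emph{exceptional} if $\Hom(\EE,\EE)=\bC$ and
$\Ext^i(\EE,\EE)=0$ for $i\neq0$. Such objects generate the smallest pieces of
semi-orthogonal decompositions, and one would like to list them.

For \emph{del Pezzo surfaces}, where $-K_X$ is ample, Kuleshov and Orlov
\cite{KO} showed that up to shift the list consists of exceptional vector
bundles and line bundles on $(-1)$-curves. On a \emph{weak del Pezzo surface},
where $-K_X$ is only nef and big, the $(-2)$-curves carry spherical sheaves
$\LL$, and the twist functors $T_\LL$ create further exceptional objects. The
following conjecture, which goes back to Okawa and Uehara \cite{OU}, predicts
that autoequivalences account for all of them.

\begin{conj}[{\cite[Conjecture 1.1]{CJ}}]\label{conj}
On a weak del Pezzo surface $X$, the orbit of every exceptional object under
the autoequivalences of $D(X)$ contains a vector bundle on $X$ or a line bundle
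on a $(-1)$-curve.
\end{conj}

For the Hirzebruch surface $\mathbb{F}_2$, this was proved for sheaves in
\cite{OU}, and for all objects by Ishii, Okawa and Uehara \cite{IOU}. Cao and
Jiang \cite[Theorem 1.2]{CJ} proved it, in a precise form, for torsion sheaves
when $K_X^2\geq3$ and $X$ is of \emph{Type A}, meaning that all singularities
of the anticanonical model are of type $A_n$. Zhang \cite[Theorem 9.1]{Z}
treated structure sheaves of effective divisors when $K_X^2\geq2$.

The purpose of this note is to give a short proof of the theorem of Cao and
Jiang. We obtain it in the following form.

\begin{thm}\label{main1}
Let $\EE$ be a torsion exceptional sheaf on a weak del Pezzo surface $X$. Then
\begin{equation}\label{eq main}
\EE\cong T_{\LL_1}\circ\cdots\circ T_{\LL_n}(\OO_D(a))
\end{equation}
for a $(-1)$-curve $D$, integers $a$ and $n\geq0$, and spherical sheaves
$\LL_i$ supported on unions of $(-2)$-curves. If $X$ is of Type A, then each
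$\LL_i$ is a line bundle on a chain of $(-2)$-curves.
\end{thm}

\begin{remark}
The case of Type A and $K_X^2\geq3$ is exactly \cite[Theorem 1.2]{CJ}; as
there, \eqref{eq main} contains no inverse twists. The remaining cases complete
the proof of Conjecture \ref{conj} for torsion sheaves.
\end{remark}

Theorem \ref{main1} follows from a statement about arbitrary surfaces.

\begin{thm}\label{main2}
Let $X$ be a smooth projective surface, $Z\subset X$ an ADE configuration of
$(-2)$-curves, and $D\subset X$ an irreducible curve with $K_X\cdot D=-1$.
Let $\EE$ be an exceptional sheaf such that
\begin{enumerate}
\item $\supp(\EE)\subset D\cup Z$;
\item $\EE$ has multiplicity one along $D$.
\end{enumerate}
Then $D$ is a $(-1)$-curve, and \eqref{eq main} holds with spherical sheaves
$\LL_i$ supported on $Z$. If $Z$ is a disjoint union of chains, then each
$\LL_i$ is a line bundle on a chain of $(-2)$-curves.
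\end{thm}

This contains \cite[Theorem 1.4]{CJ}, where $Z$ is a disjoint union of chains
of length at most six and $D$ is a $(-1)$-curve meeting each chain at most
once.

As in \cite{CJ}, we shrink $\EE$ step by step by removing spherical quotients.
The difficulty is to find a quotient whose removal is an inverse twist. Cao and
Jiang find one through a case-by-case study of filtrations of rigid sheaves on
short chains, and they ask for a systematic method. Ours is to consider the
non-zero quotients $\LL$ of $\EE$ that are supported on $Z$ and satisfy
\[
\Hom(\LL,\EE)=\Ext^1(\LL,\EE)=0,
\]
and to take a minimal one. These vanishings pass to cokernels, so minimality
forces $\LL$ to be simple and the natural map
$\EE\to\Hom(\EE,\LL)^\vee\otimes\LL$ to be surjective. Then $\LL$ is spherical,
and the kernel of this map is $T_\LL^{-1}(\EE)$ by Serre duality. Neither
Mukai's lemma, nor Harder--Narasimhan filtrations, nor any knowledge of the
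multiplicities of $\EE$ along $Z$ is needed.

Two ingredients are adapted from representation theory. The vanishing
conditions and their closure properties are those of the perpendicular
categories of Geigle and Lenzing \cite{GL}. Dividing repeatedly by images of
endomorphisms is a known way to reach modules with only scalar endomorphisms;
compare Ringel's iterated endotop \cite{R}. The auxiliary Proposition
\ref{prop spherical} and Lemma \ref{lem support} are essentially known
\cite{IU,K,CJ}, and we include their proofs.

\medskip
\noindent{\bf Notation and Conventions.}
From now on $X$ is a smooth projective surface, and sheaves are coherent
sheaves on $X$. We put $h^i(\EE,\FF)=\dim\Ext^i(\EE,\FF)$ and
$\chi=h^0-h^1+h^2$. A sheaf is \emph{supported on} a closed subset if its
set-theoretic support lies in that subset. The \emph{multiplicity} of a torsion
sheaf $\EE$ along an irreducible curve is the length of its stalk at the
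generic point of the curve, and we regard $c_1(\EE)$ as the effective divisor
with these coefficients. A \emph{$(-k)$-curve} is a curve $C\cong\mathbb{P}^1$
with $C^2=-k$. An \emph{ADE configuration} is a finite union of $(-2)$-curves,
possibly empty or disconnected, with negative definite intersection matrix.
A \emph{chain} is a reduced union $C_1\cup\cdots\cup C_n$ of $(-2)$-curves in
which $C_i\cdot C_{i+1}=1$ and non-consecutive curves are disjoint.

\section{Preliminaries}

\subsection{Spherical objects}
An object $\LL\in D(X)$ is \emph{spherical} if $\LL\otimes\omega_X\cong\LL$ and
$\RHom(\LL,\LL)\cong\bC\oplus\bC[-2]$. By Seidel and Thomas
\cite[Theorem 1.2 and Section 2]{ST}, it defines an autoequivalence $T_\LL$ of
$D(X)$, and for every $\EE\in D(X)$ the evaluation and coevaluation maps fit
into exact triangles
\begin{gather}
\RHom(\LL,\EE)\otimes\LL\to\EE\to T_\LL(\EE),\label{eq twist}\\
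T_\LL^{-1}(\EE)\to\EE\to\RHom(\EE,\LL)^\vee\otimes\LL.\label{eq inverse}
\end{gather}

\subsection{Simple sheaves}
A sheaf $\GG$ is \emph{simple} if $\End(\GG)=\bC$. Since $\End(\GG)$ is a
finite-dimensional $\bC$-algebra, a non-zero sheaf $\GG$ is simple as soon as
$\End(\GG)$ has no zero divisors. We call a non-zero torsion sheaf \emph{pure}
if it has no non-zero subsheaf of finite length.

\begin{lem}\label{lem pure}
A simple torsion sheaf $\GG$ is either pure or isomorphic to the structure
sheaf $\OO_x$ of a point.
\end{lem}
\begin{proof}
If $\GG$ is not pure, it contains some $\OO_x$. As $x\in\supp(\GG)$, there is
also a surjection $\GG\to\OO_x$. The composite $\GG\to\OO_x\to\GG$ is non-zero,
hence an isomorphism.
\end{proof}

\begin{lem}\label{lem reduced}
Let $\GG$ be a pure sheaf such that $Y=c_1(\GG)$ is reduced. Then $\GG$ is an
$\OO_Y$-module, invertible on the smooth locus of $Y$. If $Y$ is irreducible,
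then $\GG$ is simple.
\end{lem}
\begin{proof}
The image of $\GG(-Y)\to\GG$ has finite length, so it is zero. Thus $\GG$ is a
torsion-free $\OO_Y$-module of rank one on each component, which gives the
first assertion. If $Y$ is irreducible, then $\End(\GG)$ embeds in the function
field of $Y$ and so has no zero divisors.
\end{proof}

\subsection{Weak del Pezzo surfaces and $(-2)$-curves}\label{sub wdp}
We use two standard facts about a weak del Pezzo surface $X$; see
\cite[Sections 8.1--8.3]{D}. First, $|-K_X|$ is non-empty and has no fixed
component. Second, the irreducible curves $C$ with $K_X\cdot C=0$ are the
$(-2)$-curves, and they form an ADE configuration. This configuration is a
disjoint union of chains exactly when $X$ is of Type A.

On any smooth projective surface, $\omega_X$ is trivial on a neighbourhood of
an ADE configuration $Z$. For a weak del Pezzo surface this is clear, as a
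general member of $|-K_X|$ misses $Z$. In general it holds because $Z$ can be
contracted to Du Val points of a normal projective surface, and $\omega_X$ is
the pull-back of a line bundle on that surface \cite[Theorem 2.7]{A}. Hence a
sheaf $\LL$ supported on $Z$ satisfies $\LL\otimes\omega_X\cong\LL$, and Serre
duality reads
\begin{equation}\label{eq duality}
h^i(\EE,\LL)=h^{2-i}(\LL,\EE)\quad\text{for every sheaf }\EE.
\end{equation}

\subsection{Riemann--Roch formula}
For torsion sheaves $\EE$ and $\FF$, the Riemann--Roch theorem gives
\begin{equation}\label{eq RR}
\chi(\EE,\FF)=-c_1(\EE)\cdot c_1(\FF).
\end{equation}
In particular a torsion exceptional sheaf $\EE$ has $c_1(\EE)^2=-1$, and so it
is pure by Lemma \ref{lem pure}.

\section{Examples}
\noindent The two examples below explain the shape of the argument; the proofs
do not depend on them. The first shows that a spherical quotient cannot be
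chosen at will.

\begin{example}
Let $Y=C_1\cup C_2$ be a chain and $D$ a $(-1)$-curve with $D\cdot C_1=1$ and
$D\cdot C_2=0$. The sheaf $\EE=\OO_{D\cup Y}$ is a non-split extension of
$\OO_Y$ by $\OO_D(-1)$, and $\RHom(\OO_Y,\OO_D(-1))\cong\bC[-1]$. So
$\EE\cong T_{\OO_Y}(\OO_D(-1))$ by \eqref{eq twist}, and $\EE$ is exceptional.
The kernel of $\EE\to\OO_{C_1}$ is $\OO_D(-1)\oplus\OO_{C_2}(-1)$, which is not
exceptional. Our vanishing conditions exclude this quotient: we have
$\chi(\OO_{C_1},\EE)=0$ and $h^2(\OO_{C_1},\EE)=1$, so
$\Ext^1(\OO_{C_1},\EE)\neq0$.
\end{example}

The second shows that several copies of a spherical sheaf may have to be
removed at once.

\begin{example}
Let $D$ be a $(-1)$-curve and $C$ a $(-2)$-curve with $D\cdot C=2$. By
\eqref{eq twist}, $\EE=T_{\OO_C}(\OO_D)$ is an exceptional sheaf which fits
into an exact sequence
\[
0\to\OO_D\to\EE\to\OO_C^{\oplus2}\to0.
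\]
The kernel of a surjection $\EE\to\OO_C$ is never exceptional, because
$(D+C)^2=1$.
\end{example}

\section{Perpendicular quotients of simple sheaves}
\noindent Throughout this section, $Z\subset X$ is a closed subset and $\EE$ is
a simple sheaf which is not supported on $Z$.

\begin{definition}
A sheaf $\MM$ is \emph{perpendicular} if it is supported on $Z$ and
$\Hom(\MM,\EE)=\Ext^1(\MM,\EE)=0$.
\end{definition}

Finite direct sums of perpendicular sheaves are clearly perpendicular.

\begin{lem}\label{lem coker}
If $\MM$ is perpendicular, then so is the cokernel of any morphism $\EE\to\MM$.
\end{lem}
\begin{proof}
Let $\II\subset\MM$ be the image. An endomorphism of $\EE$ which factors
through $\II$ is not invertible, since $\II$ is supported on $Z$ and $\EE$ is
not. It is therefore zero. As $\EE\to\II$ is surjective, this shows that
$\Hom(\II,\EE)=0$. Now $\Hom(\MM/\II,\EE)\subset\Hom(\MM,\EE)=0$, and the exact
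sequence
\[
0=\Hom(\II,\EE)\to\Ext^1(\MM/\II,\EE)\to\Ext^1(\MM,\EE)=0
\]
gives the other vanishing.
\end{proof}

\begin{prop}\label{prop minimal}
Suppose that $\EE$ has a non-zero perpendicular quotient. Then it has a simple
perpendicular quotient $\LL$ for which the coevaluation map
$\EE\to\Hom(\EE,\LL)^\vee\otimes\LL$ is surjective.
\end{prop}
\begin{proof}
Since $\EE$ is noetherian, we may choose a non-zero perpendicular quotient
$\EE\to\LL$ with maximal kernel. This choice means:
\begin{equation}\label{eq minimal}
\text{if $0\neq\KK\subset\LL$ and $\LL/\KK$ is perpendicular, then $\KK=\LL$.}
\end{equation}

Let $\varphi$ be a non-zero endomorphism of $\LL$. Its cokernel is that of the
composite $\EE\to\LL\xrightarrow{\varphi}\LL$, so it is perpendicular by Lemma
\ref{lem coker}. By \eqref{eq minimal}, $\varphi$ is surjective. Hence
$\End(\LL)$ has no zero divisors, and $\LL$ is simple.

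Let $f_1,\ldots,f_m$ be a basis of $\Hom(\EE,\LL)$ and put
\[
p_k=(f_1,\ldots,f_k)\colon\EE\to\LL^{\oplus k}\qquad(0\leq k\leq m),
\]
so that $p_m$ is the coevaluation map. We show by induction that $p_k$ is
surjective, the case $k=0$ being trivial. Assume that $p_{k-1}$ is surjective.
Then the cokernel of $p_k$ is isomorphic to $\LL/\KK$, where
$\KK=f_k(\ker p_{k-1})$, and it is perpendicular by Lemma \ref{lem coker}. If
$\KK$ were zero, $f_k$ would factor through $p_{k-1}$. As $\LL$ is simple,
$f_k$ would then be a linear combination of $f_1,\ldots,f_{k-1}$, which is
absurd. So $\KK=\LL$ by \eqref{eq minimal}, and $p_k$ is surjective.
\end{proof}

\section{Simple sheaves supported on $(-2)$-curves}
\noindent The following proposition is all that we need to know about sheaves
on $(-2)$-curves. Much more is proved by Ishii and Uehara in \cite{IU}.

\begin{prop}\label{prop spherical}
Let $\LL$ be a simple sheaf supported on an ADE configuration $Z$, with
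$c_1(\LL)\neq0$. Then $\LL$ is spherical. If $Z$ is a disjoint union of chains,
then $\LL$ is a line bundle on a chain.
\end{prop}
\begin{proof}
We have $\LL\otimes\omega_X\cong\LL$ and $h^2(\LL,\LL)=h^0(\LL,\LL)=1$ by
Subsection \ref{sub wdp}. So \eqref{eq RR} gives
\[
2-h^1(\LL,\LL)=-c_1(\LL)^2.
\]
The components of $Z$ span an even negative definite lattice, so the right-hand
side is at least $2$. Hence $h^1(\LL,\LL)=0$ and $c_1(\LL)^2=-2$. In particular
$\LL$ is spherical.

Now let $Z$ be a disjoint union of chains. The sheaf $\LL$ is indecomposable,
and it is pure by Lemma \ref{lem pure}, so its support is a chain
$Y=C_1\cup\cdots\cup C_n$. Write $c_1(\LL)=\sum r_iC_i$ with $r_i\geq1$. Then
\[
2=-c_1(\LL)^2=r_1^2+\sum_{i=1}^{n-1}(r_i-r_{i+1})^2+r_n^2,
\]
so every $r_i$ equals $1$. By Lemma \ref{lem reduced}, $\LL$ is an
$\OO_Y$-module, invertible away from the nodes.

A node $x$ divides $Y$ into two chains $Y_1$ and $Y_2$. Let $\KK_j\subset\LL$
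be the subsheaf of sections supported on $Y_j$. By purity $\KK_1\cap\KK_2=0$,
so there is an exact sequence
\[
0\to\LL\to\LL/\KK_2\oplus\LL/\KK_1\to\LL/(\KK_1\oplus\KK_2)\to0.
\]
The two middle summands are pure, with $c_1$ equal to $Y_1$ and $Y_2$. By Lemma
\ref{lem reduced}, near $x$ they are line bundles on $Y_1$ and $Y_2$. The last
term is a quotient of each of them, and it is non-zero because $\LL$ is
indecomposable. Since $Y_1$ and $Y_2$ meet only at $x$, and transversally, this
term is $\OO_x$. Thus, in suitable trivializations near $x$, $\LL$ consists of
the pairs of functions on $Y_1$ and $Y_2$ which agree at $x$. In other words,
$\LL\cong\OO_Y$ near $x$.
\end{proof}

\section{Classification of torsion exceptional sheaves}
\noindent We now combine the two propositions to obtain Theorem \ref{main2},
and then deduce Theorem \ref{main1}.

\begin{lem}\label{lem step}
In the situation of Theorem \ref{main2}, suppose that $\EE$ is not supported
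on $D$. Then there are a spherical sheaf $\LL$ supported on $Z$ with
$c_1(\LL)\neq0$, an integer $m\geq1$, and an exact sequence of sheaves
\[
0\to\EE'\to\EE\to\LL^{\oplus m}\to0
\]
such that $\EE\cong T_\LL(\EE')$.
\end{lem}
\begin{proof}
Since $K_X\cdot D\neq0$, the curve $D$ does not lie in $Z$. So $\EE$ is not
supported on $Z$. Let $\FF\subset\EE$ be the subsheaf of sections supported on
$D$. It is pure with $c_1(\FF)=D$, hence simple by Lemma \ref{lem reduced}.
Every morphism $\FF\to\EE$ lands in $\FF$, so $\Hom(\FF,\EE)$ is spanned by the
inclusion. Therefore the restriction map $\rho$ in the exact sequence
\begin{multline*}
0\to\Hom(\EE/\FF,\EE)\to\Hom(\EE,\EE)\xrightarrow{\rho}\Hom(\FF,\EE)\\
\to\Ext^1(\EE/\FF,\EE)\to\Ext^1(\EE,\EE)=0
\end{multline*}
is an isomorphism. The sheaf $\EE/\FF$ is non-zero by assumption, and it is
supported on $Z$ because $\FF=\EE$ on $X\setminus Z$. Thus $\EE/\FF$ is a
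non-zero perpendicular quotient of $\EE$.

Take $\LL$ as in Proposition \ref{prop minimal}, put $m=h^0(\EE,\LL)\geq1$, and
let $\EE'$ be the kernel of the surjective coevaluation map
$\EE\to\LL^{\oplus m}$. As $\LL$ is perpendicular, \eqref{eq duality} gives
\[
h^1(\EE,\LL)=h^2(\EE,\LL)=0.
\]
Hence $\chi(\EE,\LL)=m\neq0$, and $c_1(\LL)\neq0$ by \eqref{eq RR}. So $\LL$ is
spherical by Proposition \ref{prop spherical}. Finally, $\RHom(\EE,\LL)$ is
concentrated in degree zero, so the triangle \eqref{eq inverse} shows that
$T_\LL^{-1}(\EE)\cong\EE'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We use induction on the sum of the coefficients of $c_1(\EE)$. If $\EE$ is
supported on $D$, then $c_1(\EE)=D$, so $D^2=-1$. Together with
$K_X\cdot D=-1$, the adjunction formula shows that $D$ is a $(-1)$-curve. By
Lemma \ref{lem reduced}, $\EE\cong\OO_D(a)$ for some $a$.

Otherwise write $\EE\cong T_\LL(\EE')$ as in Lemma \ref{lem step}. If $Z$ is a
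disjoint union of chains, then $\LL$ is a line bundle on a chain by Proposition
\ref{prop spherical}. The subsheaf $\EE'\subset\EE$ is exceptional because
$T_\LL$ is an equivalence. It satisfies (1) and (2), and
$c_1(\EE')=c_1(\EE)-m\,c_1(\LL)$ has a smaller sum of coefficients. The
induction hypothesis applied to $\EE'$ finishes the proof.
\end{proof}

It remains to find the curve $D$ on a weak del Pezzo surface. The description
of the support goes back to Kuleshov \cite{K}. We restrict to an anticanonical
curve, as in \cite[Lemma 6.2]{CJ}.

\begin{lem}\label{lem support}
A torsion exceptional sheaf $\EE$ on a weak del Pezzo surface $X$ satisfies
$-K_X\cdot c_1(\EE)=1$.
\end{lem}
\begin{proof}
Choose $A\in|-K_X|$ with no component in $\supp(\EE)$. Since $\EE$ is pure, the
sequence
\[
0\to\EE\otimes\omega_X\to\EE\to\EE|_A\to0
\]
is exact, and $\EE|_A$ has finite length $-K_X\cdot c_1(\EE)$. This number has
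the parity of $c_1(\EE)^2=-1$, so $\EE|_A\neq0$. By Serre duality
$\Ext^1(\EE,\EE\otimes\omega_X)=0$, so the map
\[
\bC=\Hom(\EE,\EE)\to\Hom(\EE,\EE|_A)=\End(\EE|_A)
\]
is surjective. Thus $\EE|_A$ is simple, and it has length one by Lemma
\ref{lem pure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $-K_X$ is nef, Lemma \ref{lem support} shows that exactly one component
$D$ of $c_1(\EE)$ has $K_X\cdot D\neq0$, that $K_X\cdot D=-1$, and that $D$ has
coefficient one. By Subsection \ref{sub wdp}, the other components lie in the
ADE configuration $Z$ formed by all $(-2)$-curves on $X$, and $Z$ is a disjoint
union of chains if $X$ is of Type A. As $\EE$ is pure,
$\supp(\EE)\subset D\cup Z$. Hence Theorem \ref{main2} applies.
\end{proof}

\end{document}
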